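\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\rr^3}}
\newcommand{\sS}{{\mathbb{S}^2}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\un}{{\mathbf 1}}
\newcommand{\intrd}{\int_{\rr^3}}
\newcommand{\intth}{\int_0^{\pi/2}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vs}{{v_*}}
\newcommand{\st}{s_\theta}
\newcommand{\ct}{c_\theta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}

\begin{document}

\title[Formation of Maxwellian tails]
{On the formation of Maxwellian tails in the homogeneous Boltzmann equation
for hard spheres and hard potentials}
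\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the fast particles of a spatially homogeneous gas in large time. For hard spheres and
inverse power law hard potentials, the ratio of any solution to its equilibrium
tends to $1$, in $L^1$, on the ball of radius $Rt^{1/(2-\gamma-\nu)}$ if $R$ is below a critical value,
and blows up if $R$ is above it. We compute this value and the large deviation profile beyond it.
Both depend on the solution only through its final tail temperature. We also show that the
tail temperature of every solution tends to the equilibrium temperature if and only if $\gamma+\nu\geq 2$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The Boltzmann equation}

The velocity distribution $f_t$ of a dilute and spatially homogeneous gas satisfies
\begin{equation}\label{be}
\partial_t f_t=Q(f_t,f_t),\qquad
Q(\tilde f,f)(v)=\intrd\int_{\sS}B\,[\tilde f(v_*')f(v')-\tilde f(\vs)f(v)]\,\dd\sigma\,\dd\vs .
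\end{equation}
Here $v'=\frac12(v+\vs+|v-\vs|\sigma)$, $v_*'=v+\vs-v'$, and $B$ depends on $|v-\vs|$ and on the
angle $\theta$ between $v-\vs$ and $\sigma$, see \cite{vh}. We choose the frame and the units so that
\begin{equation}\label{norm}
\intrd f_t\,\dd v=1,\qquad \intrd vf_t\,\dd v=0,\qquad \intrd|v|^2f_t\,\dd v=3 .
\end{equation}
Writing $E=|v|^2/2$, the equilibrium is $M=(2\pi)^{-3/2}e^{-E}$, whose temperature is $1$.

\vip

The convergence of $f_t$ to $M$ in the usual norms says little about fast particles. How
the tail of $f_t$ becomes Maxwellian is an old question, raised in particular by Krook-Wu \cite{kw}
because reaction rates depend on this tail. Up to which speed is $f_t/M$ close to $1$ at time $t$?
And does the whole tail end up with the right temperature?

\subsection{Assumptions}

Exchanging $v'$ and $v_*'$ if necessary, we suppose that $B$ vanishes for $\theta>\pi/2$. We take
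$2\pi B\sin\theta=|v-\vs|^\gamma\beta(\theta)$ and always assume that, for some $\kappa>0$,
one of the following holds:
\begin{align*}
&(HS)\qquad \gamma=1,\;\nu=0\;\hbox{ and }\;\beta(\theta)=\kappa\sin\theta;\\
&(HP)\qquad \gamma\in(0,1],\;\nu\in(0,2),\;\beta\hbox{ is smooth and positive on $(0,\pi/2]$, }
\lim_{\theta\to0}\theta^{1+\nu}\beta(\theta)=\kappa .
\end{align*}
The first case is that of hard spheres, the second that of hard potentials without cutoff. Forces
proportional to $r^{-s}$, $s>5$, give $(HP)$ with $\gamma=(s-5)/(s-1)$ and $\nu=2/(s-1)$.

\subsection{Solutions}

Let $\st=\sin(\theta/2)$ and $\ct=\cos(\theta/2)$. For $u\in\rd$, let
$(\Gamma(u,\varphi))_{\varphi\in[0,2\pi)}$ run at constant speed over the circle of radius $|u|$ of
$u^\perp$. Then $v'=v-\st^2(v-\vs)+\st\ct\Gamma(v-\vs,\varphi)$. We denote by $\la\cdot\ra$ the average in
$\varphi$ and set
$$
\cA\psi(v,\vs)=|v-\vs|^\gamma\intth\la\psi(v')-\psi(v)\ra\beta(\theta)\dd\theta .
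$$

\begin{defi}
A solution is a weakly continuous family $(f_t)_{t\geq0}$ of densities satisfying \eqref{norm}, with
finite and nonincreasing entropy $\int f_t\log f_t$, whose moments are bounded on $[t_0,\infty)$ for
each $t_0>0$, and such that for $\psi\in C^2_b(\rd)$ and $t>0$,
\begin{equation}\label{weak}
\frac{\dd}{\dd t}\intrd\psi f_t\,\dd v=\intrd\intrd\cA\psi(v,\vs)f_t(v)f_t(\vs)\dd\vs\dd v .
\end{equation}
\end{defi}

For existence, see Villani \cite{v98} and Lu-Mouhot \cite{lm1}. We rely on three known facts.

\vip

{\it Moments.} With $\rho=\min\{2\gamma/(2-\nu),2\}$, for each $t_0>0$ there is $c>0$ such that
\begin{equation}\label{mom}
\sup_{t\geq t_0}\intrd e^{c|v|^\rho}f_t\,\dd v<\infty .
\end{equation}
This is due to Fournier \cite[Theorem 2]{f} under $(HP)$; see \cite{lm1,acgm} for $(HS)$. Moreover,
$\sup_{t\geq0}\int|v|^4f_t$ is bounded in terms of $B$ and of an upper bound of $\int|v|^4f_0$,
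see \cite[Lemma 9]{f} and \cite{lm1}.

\vip

{\it Smoothness.} Under $(HP)$, $f_t$ is bounded in the Schwartz space, locally uniformly in $t>0$,
by Alexandre-Morimoto-Ukai-Xu-Yang \cite[Theorem 1.2]{amuxy}.

\vip

{\it Relaxation.} The property
\begin{equation}\label{exp}
\exists\,C,\lambda>0,\quad\forall\,t\geq0,\qquad \|f_t-M\|_{L^1}\leq Ce^{-\lambda t}
\end{equation}
holds for every solution under $(HS)$, see Mouhot \cite{m} and Lu-Mouhot \cite{lm2}. It also holds for every
solution under $(HP)$ with $\gamma,\nu\in(0,1)$: Tristani \cite{t} proves it for the smooth solution
issued from $f_1$, which is $(f_{1+t})_{t\geq 0}$ by uniqueness \cite{dm,h}.

\subsection{Main results}

Following Bobylev \cite{b88,b97}, we define the {\it tail temperature} $\tau(t)\in[0,\infty]$ by
$$
\frac1{\tau(t)}=\sup\Big\{a\geq0:\intrd e^{aE}f_t\,\dd v<\infty\Big\}.
$$

\begin{thm}\label{mr1}
(i) If $\gamma+\nu<2$, then for any solution, $\tau$ is nondecreasing on $(0,\infty)$, its limit
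$\tau_\infty$ belongs to $[1,\infty]$, and $\sup_{t\geq1}\int e^{aE}f_t<\infty$ for all $a<1/\tau_\infty$.

\vip

(ii) If $\gamma+\nu<2$, then for any $A>0$, there are initial conditions $f_0\in C^\infty_c(\rd)$,
arbitrarily close to $M$ in the Schwartz space, such that $\tau(t)\geq A$ and $\int f_t^2/M=\infty$
for all $t\geq1$.

\vip

(iii) If $\gamma+\nu\geq2$, then for any solution, $\tau(t)\to1$ and $\int e^{aE}|f_t-M|\to0$ for all
$a<1$, as $t\to\infty$. Furthermore, $\int f_t^2/M<\infty$ for all $t$ large enough.
\end{thm}

Thus when $\gamma+\nu<2$, which includes all the physical cases, an overheated tail never
cools down. It can only be pushed away, behind a front that we now locate. Put
$$
\mu=\frac{\gamma+\nu}2,\qquad g(a)=[a(1-a)]^{\nu/2},\qquad \cH(E,a)=kE^\mu g(a),
$$
where $k=2^{\gamma/2}\kappa\int_0^\infty(1-e^{-\theta^2/4})\theta^{-1-\nu}\dd\theta$ under $(HP)$,
while $k=\sqrt2\kappa$ and $g\equiv1$ under $(HS)$. Suppose that $\mu<1$ and let
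$\alpha=1/(2-\gamma-\nu)$. For $0\leq b\leq a<1$, set
$$
y_b(a)=\frac1\mu g(a)^{1/\mu-1}\int_b^ag(u)^{-1/\mu}\dd u,\qquad F_b(a)=a+(1-\mu)g(a)y_b(a).
$$
By Lemma \ref{hj} below, $F_b(a)=1$ has a unique root $a_b\in(b,1)$, and $y_b$ is increasing on
$[b,a_b]$. We define $R_b=\sqrt2\,[k/y_b(a_b)]^\alpha$ and
$$
\Psi^b_t(E)=E\quad\hbox{if }\sqrt{2E}\leq R_bt^\alpha,\qquad
\Psi^b_t(E)=E\,F_b\big(y_b^{-1}(ktE^{\mu-1})\big)\quad\hbox{otherwise}.
$$
We also agree that $R_1=\infty$ and $\Psi^1_t(E)=E$.

\begin{thm}\label{mr2}
Assume $(HS)$, or $(HP)$ with $\gamma,\nu\in(0,1)$, and consider any solution. More generally, assume that
$\gamma+\nu<2$ and consider any solution satisfying \eqref{exp}. Let $b=1/\tau_\infty\in[0,1]$.

\vip

(i) If $R<R_b$, there is $\lambda>0$ such that for all $t$ large enough,
$$
\int_{|v|\leq Rt^\alpha}\Big|\frac{f_t(v)}{M(v)}-1\Big|\dd v\leq e^{-\lambda t}.
$$
If $R>R_b$, this integral tends to infinity with $t$.

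\vip

(ii) For all $x>0$,
$$
\lim_{t\to\infty}\;t^{-2\alpha}\log\int_{E\geq xt^{2\alpha}}f_t\,\dd v=-\Psi_1^b(x).
$$
\end{thm}

For a force in $r^{-s}$, we have $\alpha=(s-1)/(s+1)$. For hard spheres, the front moves at constant
speed:
$$
\alpha=1,\qquad R_b=\frac{2\kappa}{1-1/\tau_\infty},\qquad
\Psi_t^b(E)=\min\Big\{\frac{|v|^2}2,\;\frac{|v|^2}{2\tau_\infty}+\kappa t|v|\Big\}.
$$

\subsection{References}

Most of what is known on the formation of tails concerns Maxwell molecules ($\gamma=0$), for which
explicit computations are possible. Besides \cite{kw}, let us quote Tjon \cite{tj}, who observed
numerically an overpopulation of the tail, and the survey of Ernst \cite{e}. Bobylev \cite{b88} showed in
this case that $\tau$ is nondecreasing and that solutions may leave $L^2(M^{-1})$, the space of the
classical linearized theory.

\vip

For hard spheres, Bobylev \cite{b97} proved that $\tau$ is bounded if it is initially finite, and
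Gamba-Panferov-Villani \cite{gpv} obtained pointwise Maxwellian upper bounds. Without cutoff, Fournier
\cite{f} proved that Gaussian moments propagate, and that they are created when $\gamma+\nu\geq2$.
Maxwellian lower bounds go back to Pulvirenti-Wennberg \cite{pw}. None of these results identifies the
temperature of the Gaussian function involved. The lack of estimates in $L^2(M^{-1})$ is what led Mouhot
\cite{m} and Gualdani-Mischler-Mouhot \cite{gmm} to extend the linearized theory to larger spaces.
By Theorem \ref{mr1}, such estimates are false when $\gamma+\nu<2$.

\vip

To our knowledge, the best available information on $f_t/M$ is the one that follows from exponential
relaxation \cite{m,lm2,t,gmm}, namely that $f_t/M\to1$ on $\{|v|\leq c\sqrt t\}$. Exponential relaxation with a
fixed weight $e^{aE}$, $a<1$, would only improve $c$. Theorem \ref{mr2} replaces $1/2$ by
$\alpha>1/2$ and gives the exact constant.

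\vip

Our starting point is the key observation of \cite{f}: the angles of order $n^{-1/2}$ multiply by
$n^{\nu/2}$ the negative term of the Povzner inequality for $|v|^{2n}$. We show that against a Maxwellian
background, the same holds for any weight $e^{\phi(E)}$ with $\phi$ concave, and with a sharp
constant, if $n$ is understood as $\phi'(E)(1-\phi'(E))E$. The weight may then grow at any rate
$\partial_t\phi<\cH(E,\phi')$, and $\Psi^b$ solves the corresponding Hamilton-Jacobi equation beyond the front.

\vip

We borrow three other ideas. Weighted $L^1$ estimates of differences are classical, see e.g. \cite{dm}.
Doubling energies by collisions at right angles is the mechanism of \cite{pw}. The exponential
tilt of Lemma \ref{ld} is the usual way to get large deviation lower bounds \cite{fw}.

\subsection{About what is left open}

We have no formula for $\tau_\infty$ in terms of $f_0$. It is finite if $f_0$ has a Gaussian moment
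\cite{b97,f}. The proof of Theorem \ref{mr1}-(i) shows that it is infinite if $f_0$ has a fourth moment but no
Gaussian one. For the non-physical kernels $(HP)$ with $\nu\geq1$ or $\gamma=1$, we do not check
\eqref{exp}, which remains a hypothesis of Theorem \ref{mr2}. Theorem \ref{mr1} does not use it.

\subsection{Plan}

Section \ref{pv} contains the Povzner estimates, which Section \ref{wd} turns into a bound for
$f_t-M$ with a growing weight. Section \ref{lb} is devoted to lower bounds. Theorem \ref{mr1} is proved
in Section \ref{tt} and Theorem \ref{mr2} in Section \ref{fr}.

\subsection{Notation}

We write $h_t=f_t-M$ and $f_t(A)=\int_Af_t$. The energies of $\vs,v',v_*'$ are $E_*,E',E_*'$, and
$\bB(z,r)$ is the closed ball. The constants $c,C>0$ may change from one line to the next. We often use that
\begin{equation}\label{ang}
\forall\,y\geq0,\qquad\intth\min\{1,y\st^2\}\beta(\theta)\dd\theta\leq C(1+y)^{\nu/2}.
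\end{equation}

\section{A Povzner lemma with Maxwellian background}\label{pv}

Let $\delta=\gamma/4$. For $\eta,\e\in(0,1/2)$, we call $\Phi(\eta,\e)$ the set of continuous concave functions
$\phi$ on $\rr_+$ such that $\phi(0)=0$ and whose right derivative satisfies
$$
\eta(1+E)^{\delta-1}\leq\phi'(E)\leq1-\e .
$$
Given such a function and $v,\vs\in\rd$, we set $W(v)=e^{\phi(E)}$, $a=\phi'(E)$, $n=a(1-a)E$ and
$$
\omega(v)=(1+|v|)^\gamma(1+aE)^{\nu/2},\qquad
J(v,\vs)=|v-\vs|^\gamma\intth\la e^{a(E'-E)}-1\ra\beta(\theta)\dd\theta .
$$
Finally, $\Lambda(v)=\intrd|v-\vs|^\gamma M(\vs)\dd\vs$, which is equivalent to $|v|^\gamma$ at infinity.

\begin{lem}\label{pov}
There is $C$, depending only on $B$ and $\eta$, such that for $\phi\in\Phi(\eta,\e)$ and $v,\vs\in\rd$:

\vip

(i) $\cA W(v,\vs)\leq W(v)\min\{J(v,\vs),\,C\omega(v)W(\vs)\}$ and $J(v,\vs)\geq-C\omega(v)W(\vs)$;

\vip

(ii) $\displaystyle\intrd J(v,\vs)M(\vs)\dd\vs\leq-\Lambda(v)\intth
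\big(1-\ct^{-3-\gamma}e^{-n\st^2}\big)\beta(\theta)\dd\theta$;

\vip

(iii) if $n\geq1$, then $\displaystyle\intrd\cA W(\vs,v)M(\vs)\dd\vs\leq CE^7e^{-n/2}W(v)$.
\end{lem}

The integral in (ii) plays the role of that in \cite[Lemma 5-(i)]{f}. As $n\to\infty$, we have
$\int(\ct^{-3-\gamma}-1)e^{-n\st^2}\beta\to0$ by dominated convergence. Rescaling $\theta$ by $n^{-1/2}$
under $(HP)$, we get in both cases
\begin{equation}\label{equiv}
\intth\big(1-\ct^{-3-\gamma}e^{-n\st^2}\big)\beta(\theta)\dd\theta\sim2^{-\gamma/2}k\,n^{\nu/2}.
\end{equation}
So the right-hand side of (ii) is equivalent to $-\cH(E,a)$.

\vip

As computed in the proof of \cite[Lemma 4]{f},
\begin{equation}\label{ener}
E'=\ct^2E+\st^2E_*+\st\ct Z,\qquad E_*'=\st^2E+\ct^2E_*-\st\ct Z,\qquad Z=|v\wedge\vs|\sin(\varphi+\varphi_0),
\end{equation}
for some $\varphi_0=\varphi_0(v,\vs)$. For $\varphi$ uniform, $Z$ is symmetric, bounded by $2\sqrt{EE_*}$, and
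distributed as $\vs\cdot\Gamma(v,\varphi)$. The last property allows an exact integration in $\vs$.

\begin{lem}\label{gauss}
For $a\in[0,1]$, $\theta\in(0,\pi/2]$, $v\in\rd$ and $n=a(1-a)E$,
\begin{align*}
\intrd\la e^{a(E'-E)}\ra|v-\vs|^\gamma M(\vs)\dd\vs&\leq\ct^{-3-\gamma}e^{-n\st^2}\Lambda(v),\\
\intrd\la e^{a(E_*'-E)}\ra|v-\vs|^\gamma M(\vs)\dd\vs&\leq\st^{-3-\gamma}e^{-n\ct^2}\Lambda(v).
\end{align*}
\end{lem}

\begin{proof}
Let $p=1-a\st^2\in[\ct^2,1]$. We replace $Z$ by $\vs\cdot\Gamma(v,\varphi)$ and complete the square in $\vs$.
The first integral equals
$$
p^{-3/2}\exp\Big(-a\st^2E+\frac{a^2\st^2\ct^2E}p\Big)
\Big\la\intrd|w-p^{-1/2}z|^\gamma M(z)\dd z\Big\ra,\qquad w=v-\frac{a\st\ct}p\Gamma(v,\varphi).
$$
Since $p-a\ct^2=1-a$, the exponent is $-n\st^2/p\leq-n\st^2$. Next, $p^{-1/2}\leq1/\ct$ and
$|w|^2\leq|v|^2(1+\st^2/\ct^2)=|v|^2/\ct^2$. The function $|\cdot|^\gamma$ is radial and subharmonic, so
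that $\int|w-rz|^\gamma M(z)\dd z$ is nondecreasing in $|w|$ and in $r\geq 0$. The bracket is thus at most
$\ct^{-\gamma}\Lambda(v)$. For the second integral, exchange $\st$ and $\ct$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pov}]
By concavity,
\begin{equation}\label{tan}
\forall\,x\geq0,\qquad e^{\phi(x)}\leq W(v)e^{a(x-E)} .
\end{equation}
Hence $\cA W\leq WJ$. Point (ii) follows from Lemma \ref{gauss}. Expanding in powers of $\xi^2$, we see that
\begin{equation}\label{elem}
\forall\,\xi\in[0,1],\;\forall\,x,y\geq0,\qquad e^{x\xi^2}\cosh(y\xi)-1\leq\xi^2e^{x+y}.
\end{equation}
We also deduce from \eqref{ener} and Jensen's inequality that
\begin{equation}\label{two}
e^{-aE\st^2}\leq\la e^{a(E'-E)}\ra\leq e^{aE_*\st^2}\cosh\big(2a\st\sqrt{EE_*}\big).
\end{equation}
The left inequality and \eqref{ang} give $J\geq-C\omega(v)(1+|\vs|)^\gamma$. The lower bound on $\phi'$ implies
$1+|\vs|\leq CW(\vs)$, whence the last claim of (i). It remains to prove two bounds.

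\vip

{\it Step 1.} We show that $\cA W(v,\vs)\leq C\omega(v)W(v)W(\vs)$ if $E_*\leq9E$. Let $\xi=\st\sqrt{aE}$.
If $\xi\leq1$, then by \eqref{two} and \eqref{elem},
$$
\la e^{a(E'-E)}\ra-1\leq\xi^2e^{9+2\sqrt{aE_*}}\leq\xi^2e^{18+aE_*/9}\leq e^{18}\xi^2W(\vs),
$$
because $\phi'\geq a$ on $[0,E_*/9]$. If $\xi>1$, we use that $W(v')\leq e^{\phi(E+E_*)}\leq W(v)W(\vs)$.
In both cases $\la W(v')-W(v)\ra\leq C\min\{1,\xi^2\}W(v)W(\vs)$, and \eqref{ang} applies.

\vip

{\it Step 2.} Suppose now that $E_*>9E$. Then $\sqrt{E'}\leq(\ct/3+\st)\sqrt{E_*}$, so that $E$ and $E'$ are
at most $8E_*/9$. Let $\xi=\st(1+E_*)$. If $\xi\leq1$, the right-hand side of \eqref{two} is at most
$e^{\xi^2}\cosh\xi\leq1+e^2\xi^2$. Thus for all $\theta$, we have
$\la W(v')-W(v)\ra\leq e^2\xi^2e^{\phi(8E_*/9)}$, and
$$
\cA W(v,\vs)\leq C(1+E_*)^3e^{-E_*\phi'(E_*)/9}W(\vs)\leq CW(\vs)
$$
by the lower bound on $\phi'$. This ends the proof of (i).

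\vip

{\it Step 3.} We turn to (iii). Note that $E\geq4$ and $1-a\geq1/E$. For the angles with $\st\geq1/E$, we drop
$-W(\vs)$ and use \eqref{tan} and Lemma \ref{gauss}. Since $\ct^2\geq1/2$, they contribute at most
$$
W(v)\Lambda(v)e^{-n/2}E^{5+\gamma}\intth\st^2\beta(\theta)\dd\theta\leq CE^7e^{-n/2}W(v).
$$
For the other angles, $\xi=\st E\leq1$. We use \eqref{tan} and \eqref{two} with $v$ and $\vs$ exchanged,
and then \eqref{elem}:
$$
\la W(v_*')-W(\vs)\ra\leq W(\vs)\big[e^{\xi^2}\cosh\big(2\xi\sqrt{E_*/E}\big)-1\big]
\leq\st^2E^2e^{1+2\sqrt{E_*/E}}W(\vs).
$$
By \eqref{tan} again, $W(\vs)M(\vs)\leq W(v)e^{-aE-(1-a)E_*}\leq W(v)e^{-n-E_*/E}$. Rescaling $\vs$ by $\sqrt E$,
we find that these angles contribute at most $CE^{2+(3+\gamma)/2}e^{-n}W(v)$.
\end{proof}

\section{Weighted distance to equilibrium}\label{wd}

The next lemma controls $h_t$ at all energies from its size at moderate energies.

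\begin{lem}\label{up}
Fix $\eta\in(0,1/2)$ and $\zeta\in(0,1)$. There are $K$ and $C$, depending only on $B,\eta,\zeta$, with the
following property. Let $\e\in(0,1/2)$, $E_\e=K\e^{-1}\log^2\e$ and $1\leq t_0<t_1$. Let
$(\phi_t)_{t\in[t_0,t_1]}\subset\Phi(\eta,\e)$ be locally Lipschitz in $(t,E)$, with
$$
0\leq\partial_t\phi_t(E)\leq\zeta\cH(E,\phi_t'(E))+1\quad\hbox{a.e.}
$$
For a given solution, set $X(t)=\int|h_t|e^{\phi_t(E)}\dd v$ and
$$
S=X(t_0)+\sup_{t\in[t_0,t_1]}\intrd|h_t|\big[(1+|v|)^3+e^{\phi_t(E)}\un_{\{E\leq E_\e\}}\big]\dd v .
$$
If $S\leq\e^5/C$, then $X(t)\leq C\e^{-4}S$ for all $t\in[t_0,t_1]$.
\end{lem}

The vector $v'-\vs$ is obtained from $v-\vs$ by a rotation of angle $\theta/2$ and a dilation by $\ct$.
Changing variables accordingly in the weak form, as in the cancellation lemma of \cite{advw}, gives
\begin{equation}\label{strong}
Q(\delta_{\vs},f)(v)=|v-\vs|^\gamma\intth\Big\la\ct^{-3-\gamma}f\Big(v+\frac\st\ct\Gamma(v-\vs,\varphi)\Big)
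-f(v)\Big\ra\beta(\theta)\dd\theta .
\end{equation}

\begin{rk}\label{just}
Let $Q^{\theta_1}$ be the operator $Q$ deprived of the angles below $\theta_1$. For all $p>0$, as $\theta_1\to0$,
$Q^{\theta_1}(f_t,f_t)\to\partial_tf_t$ in $L^1(\exp(pE^\delta)\dd v)$, locally uniformly in $t>0$.
\end{rk}

Under $(HS)$, this is clear from \eqref{mom}. Under $(HP)$, interpolating on unit balls between \eqref{mom} and
the Schwartz bounds gives $f_t+|D^2f_t|\leq Ce^{-c|v|^\gamma}$. Any $w\in v+(v-\vs)^\perp$ satisfies
$|w|+2|\vs|\geq|v|$. So by Taylor's formula in \eqref{strong}, the angles below $\theta_1$ contribute to
$Q(f_t,f_t)(v)$ at most $C\theta_1^{2-\nu}e^{-c|v|^\gamma}$.

\vip

In particular, by monotone convergence, \eqref{weak} extends to compactly supported Lipschitz functions $\psi$,
possibly depending on time, for which the negative part of $\la\psi(v')-\psi(v)\ra$ is integrable. We will use
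this in Sections \ref{lb} and \ref{fr}.

\begin{proof}[Proof of Lemma \ref{up}]
For $p\geq1/\delta$, the functions $\min\{\phi_t,pE^\delta\}$ satisfy the same assumptions, with a smaller $S$.
By monotone convergence, we may thus suppose that $\phi_t\leq pE^\delta$. Then $X$ is finite and absolutely
continuous by Remark \ref{just}. We omit the index $t$ and use the notation of Section \ref{pv}.

\vip

{\it Step 1.} We check that for a.e. $t$,
\begin{equation}\label{di}
X'\leq\intrd|h|W\,[\Xi+C\omega X]\,\dd v+C\e^{-3}S,
\end{equation}
where
$$
\Xi(v)=\partial_t\phi(E)+\intrd\Big[J(v,\vs)+\frac{\cA W(\vs,v)}{W(v)}\Big]M(\vs)\dd\vs .
$$
We have $\partial_th=Q(f,h)+Q(h,M)$. The two estimates below are to be written first for $Q^{\theta_1}$.
They pass to the limit by Remark \ref{just} and Fatou's lemma, since the proof of Lemma \ref{pov}-(i) bounds the
positive part of $\la W(v')-W(v)\ra$.

Bounding the sign by $1$ in the gain term, we get
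$$
\intrd{\rm sign}(h)Q(f,h)W\dd v\leq\intrd|h(v)|\intrd\cA W(v,\vs)f(\vs)\dd\vs\dd v .
$$
We split $f$ into the nonnegative functions $M-h_-$ and $h_+$. By Lemma \ref{pov}-(i), the inner integral is at
most
$$
W(v)\intrd J(v,\vs)(M-h_-)(\vs)\dd\vs+C\omega(v)W(v)X
\leq W(v)\Big[\intrd J(v,\vs)M(\vs)\dd\vs+C\omega(v)X\Big].
$$

Next, Jensen's inequality gives $\la M(v+r\Gamma(v-\vs,\varphi))\ra\geq M(v)(1-r^2|v-\vs|^2/2)$. Hence by
\eqref{strong}, the negative part of $Q(\delta_{\vs},M)$ is at most $C|v-\vs|^{2+\gamma}M(v)$. We use
that $|x|=x+2x_-$ and rename the variables:
$$
\intrd|Q(h,M)|W\dd v\leq\intrd|h(v)|\intrd\big[\cA W(\vs,v)+C|v-\vs|^{2+\gamma}W(\vs)\big]M(\vs)\dd\vs\dd v .
$$
Since $WM\leq e^{-\e E}$, we have
\begin{equation}\label{wm}
\intrd(1+|v|)^3WM\,\dd v\leq C\e^{-3},
\end{equation}
and \eqref{di} follows.

\vip

{\it Step 2.} We have $n\geq\frac12\min\{aE,\e E\}$ and $aE\geq\eta E(1+E)^{\delta-1}$. If $K$ is large,
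$E\geq E_\e$ therefore implies that $E\geq K/2$ and $n\geq\log^2E$. By Lemma \ref{pov}-(ii)-(iii) and
\eqref{equiv}, we can fix $K$ so large that for $E\geq E_\e$,
$$
\Xi(v)\leq-\frac{1-\zeta}2\cH(E,a)\leq-c\,\e\,\omega(v).
$$
For $E\leq E_\e$, we have $\omega\leq C(1+E_\e)^{3/2}\leq C\e^{-3}$. Since $\cH(E,a)\leq C\omega$, Lemma
\ref{pov}-(i)-(ii) and \eqref{wm} then give $\Xi\leq C\e^{-3}$.

\vip

{\it Step 3.} We have shown that
$$
X'\leq-(c\e-CX)\intrd|h|W\omega\,\dd v+C\e^{-3}S .
$$
As long as $CX\leq c\e/2$, we have $X'\leq-c\e X/2+C\e^{-3}S$, because $\omega\geq1$. Since $X(t_0)\leq S$,
this yields $X\leq C'\e^{-4}S$. If $\e^{-5}S$ is small enough, the threshold $c\e/(2C)$ is never reached.
\end{proof}

To make $S$ small without \eqref{exp}, we will use the following standard fact.

\begin{lem}\label{cv}
For any solution and any $p\geq0$, $\int(1+|v|)^p|h_t|\dd v\to0$ as $t\to\infty$.
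\end{lem}

\begin{proof}
The moments being bounded, we may take $p=0$, and only $(HP)$ needs a proof. Let $U_t=(1+|v|^2)^{\gamma/4}f_t$.
By \cite[Proposition 2.1]{amuxy}, with constants depending only on $B$ and on the mass, energy and entropy bounds,
$$
\frac{\dd}{\dd t}\|f_t\|_{L^2}^2\leq-c\|U_t\|^2_{H^{\nu/2}}+C\|U_t\|_{L^2}^2
\leq-\frac c2\|U_t\|^2_{H^{\nu/2}}+C'\|U_t\|_{L^1}^2 .
$$
Thus $\int_1^T\|U_t\|^2_{H^{\nu/2}}\dd t\leq CT$. By the H theorem, the entropy dissipation is integrable on
$[1,\infty)$. We can hence find $t_j\to\infty$ along which it tends to $0$ while $U_{t_j}$ is bounded in
$H^{\nu/2}$. A subsequence of $f_{t_j}$ converges a.e. and in $L^1$. The limit satisfies \eqref{norm} and, by
Fatou's lemma, dissipates no entropy, so it is $M$. The $L^2$ and moment bounds imply that
$\int f_{t_j}\log(f_{t_j}/M)\to0$. We conclude by monotonicity of the entropy and Pinsker's inequality.
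\end{proof}

\section{Production and survival of fast particles}\label{lb}

In this section, we assume that $\sup_{t\geq0}\int|v|^3f_t<\infty$, and the constants depend on the solution only
through an upper bound of this quantity. Any solution has this property after a shift in time. We aim to show that $n$ particles
can pool their energies at a cost which is exponential in $n$, with a rate independent of their speed.

\begin{lem}\label{amp}
For $\e\in(0,1/40]$, there is $C_\e$ with the following property. For each $r\geq C_\e$ and each integer $n\geq1$,
there is $s\in[0,1]$ such that for all $t\geq0$ and all $z,z'$ with $|z|=r$ and $|z'|=\sqrt n\,r$,
$$
f_{t+s}(\bB(z',2\e|z'|))\geq\big[e^{-C_\e}f_t(\bB(z,1))\big]^n .
$$
\end{lem}

We first treat the survival of one particle and the effect of one collision.

\begin{lem}\label{ball}
There are $c_0,c_1\in(0,1/4]$ such that the following holds for $t\geq0$, $r\geq1$, $\eta\in(0,1/20]$ and
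$s_0=c_0\eta^2r^{-\gamma}$.

\vip

(i) If $|z|\leq r$, $\varrho\in(0,r]$ and $s\in[0,1]$, then for some $C_\eta$ independent of $t,r,z,\varrho,s$,
$$
f_{t+s}(\bB(z,\varrho+\eta r))\geq\frac{\eta^2}4\exp\big(-C_\eta r^{2\gamma/(2-\nu)}\big)f_t(\bB(z,\varrho)).
$$
The exponential factor can be removed if $s\leq s_0$.

\vip

(ii) Let $z_1,z_2,z\in\bB(0,r)$ be such that $|z_1-z_2|\geq r/2$ and $z$ lies on the sphere with diameter
$[z_1,z_2]$. For $\varrho_1,\varrho_2\in(0,r/20]$,
$$
f_{t+s_0}\Big(\bB\big(z,(\varrho_1^2+\varrho_2^2)^{1/2}+4\eta r\big)\Big)
\geq c_1\eta^{10}f_t(\bB(z_1,\varrho_1))f_t(\bB(z_2,\varrho_2)).
$$
\end{lem}

\begin{proof}
For $0\leq s\leq d$, with $d=1$ or $d=s_0$, we introduce
$$
\ell_s(v)=\varrho^2+\frac{\eta^2r^2}2\Big(1+\frac sd\Big)-|v-z|^2,\qquad \psi_s=(\ell_s)_+,\qquad
U(s)=\intrd\psi_sf_{t+s}\,\dd v .
$$
Observe that
\begin{equation}\label{sand}
\frac{\eta^2r^2}2\un_{\bB(z,\varrho)}\leq\psi_s\leq2r^2\un_{\bB(z,\varrho+\eta r)} .
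\end{equation}
If $\ell_s(v)\leq0$, then $\psi_s(v')-\psi_s(v)\geq0$. If $\ell_s(v)>0$, then $|v|\leq3r$. Moreover,
$\la|v'-z|^2\ra=\ct^2|v-z|^2+\st^2|\vs-z|^2$ by \eqref{ener} and translation invariance, so that
\begin{equation}\label{low}
\la\psi_s(v')-\psi_s(v)\ra\geq-\min\{\st^2|\vs-z|^2,\;\psi_s(v)\}.
\end{equation}

{\it Step 1.} Take $d=1$. We use the first bound of \eqref{low} for $\theta\leq\theta_0$ and the second one for
$\theta>\theta_0$:
$$
U'(s)\geq\Big(\frac{\eta^2r^2}2-Cr^{2+\gamma}\theta_0^{2-\nu}\Big)f_{t+s}(\{\ell_s>0\})-Cr^\gamma\theta_0^{-\nu}U(s).
$$
Choosing $\theta_0$ so that the first term vanishes, we get $U'\geq-C_\eta r^{2\gamma/(2-\nu)}U$. With
\eqref{sand}, this gives the first claim of (i).

\vip

{\it Step 2.} Take $d=s_0$, and $c>0$ such that $\beta(\theta)\geq c\sin\theta$. For the kernel
$\beta-c\sin\theta$, we use the first bound of \eqref{low}. For the kernel $c\sin\theta$, the loss term is at most
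$Cr^{2+\gamma}f_{t+s}(\{\ell_s>0\})$, and we symmetrize the gain term in $(v,\vs)$. Since
$\partial_s\ell_s=r^{2+\gamma}/(2c_0)$, we obtain, if $c_0$ is small enough,
\begin{equation}\label{gain}
U'(s)\geq\frac c{4\pi}\intrd\intrd\int_{\sS}\psi_s(v')|v-\vs|^\gamma f_{t+s}(v)f_{t+s}(\vs)\dd\sigma\dd\vs\dd v .
\end{equation}
In particular $U$ is nondecreasing, which ends the proof of (i).

\vip

{\it Step 3.} For (ii), we use \eqref{gain} with $\varrho=(\varrho_1^2+\varrho_2^2)^{1/2}+3\eta r$. Write
$z=\frac12(z_1+z_2+|z_1-z_2|\sigma_0)$. Let $v=z_1+w_1$ and $\vs=z_2+w_2$ with $|w_i|\leq\varrho_i+\eta r$, and let
$|\sigma-\sigma_0|\leq\eta$. Then $r/4\leq|v-\vs|\leq3r$ and
$$
|v'-z|\leq\frac{|w_1+w_2|+|w_1-w_2|}2+\frac32\eta r\leq(|w_1|^2+|w_2|^2)^{1/2}+\frac32\eta r\leq\varrho .
$$
These $\sigma$ form a set of measure at least $c\eta^2$. By (i) and \eqref{sand},
$$
U'(s)\geq c\,\eta^8r^{2+\gamma}f_t(\bB(z_1,\varrho_1))f_t(\bB(z_2,\varrho_2))\quad\hbox{on $[0,s_0]$}.
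$$
We integrate and use \eqref{sand} once more.
\end{proof}

\begin{proof}[Proof of Lemma \ref{amp}]
{\it Step 1.} We first change the direction of a particle, using slow partners. Let $|z'|=|z|=r$. Fix $N\geq3$ with
$\cos^N(\pi/N)\geq1-\e/2$, set $\eta=\e/(12N)$, and assume that $\eta r\geq3$. By \eqref{norm},
$f_t(\bB(0,\eta r))\geq2/3$ at all times. Let $\vartheta\in[0,\pi]$ be the angle between $z$ and $z'$. Starting
from $z_0=z$, we obtain $z_{i+1}$ by rotating $z_i$ towards $z'$ by $\vartheta/N$ and multiplying it by
$\cos(\vartheta/N)$. Then $z_{i+1}$ lies on the sphere with diameter $[z_i,0]$, and $|z_N-z'|\leq\e r/2$.
We apply Lemma \ref{ball}-(ii) $N$ times, to the balls $\bB(z_i,(1+5i)\eta r)$ and $\bB(0,\eta r)$. With
$d_0=Nc_0\eta^2r^{-\gamma}\leq1/2$, we get
$$
f_{t+d_0}(\bB(z',\e r))\geq P:=(2c_1\eta^{10}/3)^Nf_t(\bB(z,1)).
$$

{\it Step 2.} Set $\e_0=\e$, $\lambda_0=1$ and, for $j\geq1$, $r_j=2^{j/2}r$, $\eta_j=2^{-j}\e/6$,
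$$
\e_j=\e_{j-1}+6\eta_j,\qquad d_j=d_{j-1}+c_0\eta_j^2r_j^{-\gamma},\qquad
\lambda_j=\lambda_{j-1}(c_1\eta_j^{10})^{2^{1-j}} .
$$
Then $\e_j\leq2\e$, $d_j\leq1$, and $\inf_j\lambda_j>0$ does not depend on $r$. It thus suffices to show that for all $j\geq0$,
all integers $n\in[2^{j-1},2^j]$ and all $|z'|=\sqrt n\,r$,
$$
f_{t+d_j}(\bB(z',\e_j|z'|))\geq(\lambda_jP)^n .
$$
The case $j=0$ is Step 1, and the case $j=n=1$ follows by Lemma \ref{ball}-(i). Otherwise,
$n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$ belong to $[2^{j-2},2^{j-1}]$. Write $z'=z_1+z_2$ with
$z_1\perp z_2$ and $|z_i|=\sqrt{n_i}\,r$, so that $z'$ lies on the sphere with diameter $[z_1,z_2]$. We apply
Lemma \ref{ball}-(ii) with $r_j$, $\eta_j$ and $\varrho_i=\e_{j-1}|z_i|$. The resulting radius is
$\e_{j-1}|z'|+4\eta_jr_j\leq\e_j|z'|$. By induction, the resulting mass is at least
$c_1\eta_j^{10}(\lambda_{j-1}P)^n\geq(\lambda_jP)^n$.
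\end{proof}

When $\gamma+\nu<2$, we have $2\gamma/(2-\nu)<2$, so that survival for one unit of time is free at the Gaussian scale.

\begin{lem}\label{seed}
Assume that $\gamma+\nu<2$. For $\eta\in(0,1)$, there is $C_\eta$ such that for $t\geq0$ and $|z|\geq C_\eta$,
$$
\liminf_{L\to\infty}\frac1L\log f_{t+1}(\{|E-L|\leq\eta L\})\geq\frac{\log f_t(\bB(z,1))-C_\eta}{|z|^2/2}.
$$
\end{lem}

\begin{proof}
We use Lemma \ref{amp} with $\e=\eta/40$ and $n=\lceil2L/|z|^2\rceil$, and then Lemma \ref{ball}-(i) between
$t+s$ and $t+1$. This gives $f_{t+1}(\bB(z',3\e|z'|))\geq e^{-o(L)}[e^{-C_\e}f_t(\bB(z,1))]^n$. Since
$|z'|^2/2\sim L$, this ball is included in $\{|E-L|\leq\eta L\}$ for $L$ large.
\end{proof}

\section{The tail temperature}\label{tt}

Let $b(t)=1/\tau(t)$. Covering $\rd$ by unit balls, we see that
\begin{equation}\label{bt}
b(t)=\liminf_{|z|\to\infty}\frac{-\log f_t(\bB(z,1))}{|z|^2/2}.
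\end{equation}

\begin{proof}[Proof of Theorem \ref{mr1}-(i)]
Let $t>0$, $s\in[0,1]$ and $a>b(t)$. By \eqref{bt}, there are arbitrarily large $z$ with
$f_t(\bB(z,1))\geq e^{-a|z|^2/2}$. By Lemma \ref{ball}-(i), they satisfy
$f_{t+s}(\bB(z,1+\eta|z|))\geq e^{-a|z|^2/2-o(|z|^2)}$. Hence $(1-\eta)^2b(t+s)\leq a$ for all small $\eta$, and
$b(\cdot)$ is nonincreasing. Call $b$ its limit.

\vip

By Markov's inequality, the left-hand side in Lemma \ref{seed} is at most $-(1-\eta)b(t+1)$. Consequently, for
$t\geq1$ and $|z|\geq C_\eta$,
\begin{equation}\label{unif}
\log f_t(\bB(z,1))\leq C_\eta-(1-\eta)b(t+1)\frac{|z|^2}2 .
\end{equation}
Since $b(t+1)\geq b$, we get $\sup_{t\geq1}\int e^{aE}f_t<\infty$ for all $a<b$. By Lemma \ref{cv} and Fatou's lemma,
$\int e^{aE}M<\infty$ for these $a$, so that $b\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr1}-(ii)]
Let $\chi\in C_c^\infty(\rd)$ be nonnegative and equal to $1$ near $0$, and let $\chi_0$ be a smooth probability
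density supported in $\bB(0,1/2)$. For $z$ large, consider $M(v)\chi(v/|z|)+e^{-|z|}\chi_0(v-z)$. We enforce
\eqref{norm} by a multiplication, a translation and a dilation, all within $O(|z|^2e^{-|z|})$ of the identity.
The resulting $f_0$ tends to $M$ in the Schwartz space as $|z|\to\infty$, and $f_0(\bB(z,1))\geq e^{-|z|}/2$.

\vip

The fourth moments of the corresponding solutions are bounded uniformly in $t\geq0$ and $z$. So \eqref{unif} holds
at $t=0$, with $\eta=1/2$ and a constant independent of $z$. It gives $b(1)\leq C/|z|$. By (i), for $z$ large,
$\tau(t)\geq\max\{A,3\}$ for all $t\geq1$. Finally, by the Cauchy-Schwarz inequality, $\int f_t^2/M<\infty$ would imply
$\int e^{aE}f_t<\infty$ for all $a<1/2$, that is $\tau(t)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr1}-(iii)]
{\it Step 1.} Fix $a\in(1/2,1)$. Here $\rho=2$ in \eqref{mom}, so there is $a_0\in(0,1/2)$ with
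$\sup_{t\geq1}\int e^{2a_0E}(f_t+M)<\infty$. Since $\mu\geq1$, there is $\lambda>0$ such that
$\lambda E\leq\cH(E,a')/2+1$ for all $E\geq 0$ and $a'\in[a_0,a]$. We may thus apply Lemma \ref{up} with $\eta=a_0$,
$\e=1-a$, $\zeta=1/2$ and
$$
\phi_t(E)=\min\{a_0+\lambda(t-t_0),a\}E .
$$
By Lemma \ref{cv} and the Cauchy-Schwarz inequality, $S\to0$ as $t_0\to\infty$, uniformly in $t_1$. Therefore
$\int e^{aE}|h_t|\to0$, and $\liminf_tb(t)\geq1$.

\vip

{\it Step 2.} Fix $\e\in(0,1/40]$ and $|z|=r\geq C_\e$. By Lemma \ref{cv}, for $t$ large and all $s\in[0,1]$,
we have $f_{t-s}(\bB(z,1))\geq e^{-(r+1)^2/2-3}$. Lemma \ref{amp} then gives, for all $n\geq1$,
$$
f_t\big(\{E\geq(1-2\e)^2nr^2/2\}\big)\geq\exp\big(-n[(r+1)^2/2+3+C_\e]\big).
$$
Hence $\limsup_tb(t)\leq[(r+1)^2+6+2C_\e]/[(1-2\e)r]^2$. Letting $r\to\infty$ and then $\e\to0$, we conclude that
$\tau(t)\to1$.

\vip

{\it Step 3.} For $t$ large, $\int e^{0.9E}f_t<\infty$. All the derivatives of $f_t$ being bounded, interpolation on unit
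balls gives $f_t(v)\leq C_t[f_t(\bB(v,1))]^{0.9}\leq C_te^{-3E/4}$, whence $\int f_t^2/M<\infty$.
\end{proof}

\section{The Maxwellian front}\label{fr}

From now on $\mu<1$, and we note that $2\alpha(1-\mu)=1$. We begin with the properties of the profile.

\begin{lem}\label{hj}
Let $b\in[0,1)$.

\vip

(i) The equation $F_b(a)=1$ has a unique root $a_b\in(b,1)$, and $y_b'>0$ on $(b,a_b]$.

\vip

(ii) For $t>0$, $\Psi^b_t$ is concave, increasing, and $\Psi^b_t(xt^{2\alpha})=t^{2\alpha}\Psi_1^b(x)$. If
$\sqrt{2E}>R_bt^\alpha$, then $\Psi_t^b(E)<E$ and
$$
\partial_E\Psi^b_t(E)=y_b^{-1}(ktE^{\mu-1}),\qquad\partial_t\Psi_t^b(E)=\cH(E,\partial_E\Psi^b_t(E)).
$$

(iii) The quantities $1/R_b$ and $\Psi^b_t(E)$ are continuous in $b\in[0,1]$.

\vip

(iv) We have $\Psi^b_t(E)/E\to b$ as $E\to\infty$, and $\Psi_t^0(E)\leq C(t|v|^\gamma)^{2/(2-\nu)}$. For
$t_*>0$, there is $\eta>0$ such that $\partial_E\Psi^b_t(E)\geq\eta(1+E)^{\delta-1}$ for all $t\geq t_*$ and $E>0$.

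\vip

(v) If $b>0$ and $x>R_b^2/2$, there is a $C^1$ path $(e,a):[0,1]\to(0,\infty)\times(0,1)$ with
$$
e(1)=x,\qquad e'=-\partial_a\cH(e,a),\qquad \Psi_1^b(x)=b\,e(0)+\int_0^1[ae'+\cH(e,a)]\dd s .
$$
\end{lem}

\begin{proof}
Let $q=\nu/(2\mu)\in[0,1)$. The inequality $F_b(a)\leq1$ reads
$$
\frac{1-\mu}\mu\int_b^a[u(1-u)]^{-q}\dd u\leq a^{-q}(1-a)^{1-q}.
$$
The left-hand side increases from $0$ and the right-hand side decreases to $0$. So this holds exactly for
$a\leq a_b$, for some $a_b\in(b,1)$ depending continuously on $b$. Differentiating the definitions, we find
$$
\mu gy_b'=1+(1-\mu)g'y_b\qquad\hbox{and}\qquad F_b'=gy_b' .
$$
On $(b,a_b]$, we have $(1-\mu)gy_b\leq1-a$ and $g'/g\geq-\nu/(2-2a)$, whence $\mu gy_b'\geq1-\nu/2$. This proves (i).

\vip

Beyond the front, with $a=y_b^{-1}(ktE^{\mu-1})$, the identity $F_b'=gy_b'$ gives
$\partial_E\Psi^b_t=F_b(a)-(1-\mu)g(a)y_b(a)=a$ and $\partial_t\Psi_t^b=kE^\mu g(a)$. The slope, which is $1$
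before the front, is thus nonincreasing in $E$ and nondecreasing in $t$. This proves (ii).

\vip

Point (iii) on $[0,1)$ follows from the joint continuity of $y_b(a)$ and $F_b(a)$ and from (i). As $b\to1$, we use that
$bE\leq\Psi_t^b(E)\leq E$ and that $y_b(a_b)=(1-a_b)/[(1-\mu)g(a_b)]\to0$.

\vip

The slope tends to $b$ as $E\to\infty$, which gives (iv) when $b>0$. When $b=0$, $y_0(a)$ is comparable to $a^{1-\nu/2}$
and $F_0(a)$ to $a$. Hence $\partial_E\Psi^0_t$ and $\Psi_t^0/E$ are both comparable to
$\min\{1,t^{2/(2-\nu)}E^{\gamma/(2-\nu)-1}\}$, and $\gamma/(2-\nu)>\delta$.

\vip

For (v), let $a_1=y_b^{-1}(kx^{\mu-1})$. For $a\in[b,a_1]$, set $e=x[g(a_1)/g(a)]^{1/\mu}$ and
$s=y_b(a)e^{1-\mu}/k$. Then $s$ goes from $0$ to $1$, with $\dd s/\dd a=e^{1-\mu}/(k\mu g(a))$, and
$\dd e/\dd a=-eg'(a)/(\mu g(a))$. Taking $s$ as parameter, we get $e'=-ke^\mu g'(a)$. By (ii), the derivative of
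$s\mapsto\Psi^b_s(e(s))$ is $\cH(e,a)+ae'$, and this function tends to $b\,e(0)$ as $s\to0$.
\end{proof}

The next lemma bounds from below the mass of the particles that follow such a path.

\begin{lem}\label{ld}
Let $(e,a):[0,1]\to(0,\infty)\times(0,1)$ be $C^1$ with $e'=-\partial_a\cH(e,a)$, and let
$\cI=\int_0^1[ae'+\cH(e,a)]\dd s$. There is $C$ such that for any solution and any $\eta>0$ small enough, for all
$t_0$ and $L$ large enough,
$$
f_{t_0+L^{1-\mu}}\big(\{|E-Le(1)|\leq C\eta L\}\big)\geq e^{-(\cI+C\eta)L}f_{t_0}\big(\{|E-Le(0)|\leq\eta L\}\big).
$$
\end{lem}

\begin{proof}
{\it Step 1.} For $K\geq1$ and $|v|\geq1$, set $w=\st|v|$, $\Delta=E'-E$, $G=\{w(1+|\vs|)\leq K\}$ and
$$
I(t,v,a)=\intrd\intth\la\un_Ge^{a\Delta}-1\ra|v-\vs|^\gamma\beta(\theta)f_t(\vs)\dd\theta\dd\vs .
$$
We claim that $K$ can be chosen so that for $t$ and $|v|$ large, and for all $a$ in the range of the path,
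\begin{equation}\label{claim}
|I+\cH(E,a)|+|\partial_aI+\partial_a\cH(E,a)|\leq\eta E^\mu\quad\hbox{and}\quad0\leq\partial_a^2I\leq C_KE^\mu .
\end{equation}
By \eqref{ener}, on $G$, we have $|\Delta|\leq C_K$ and
$|\la\Delta\ra|+\la\Delta^2\ra\leq C_Kw^2(1+|\vs|)^2$. So the bracket in $I$ and its first two derivatives in $a$ are
bounded by $C_K\min\{1,w^2(1+|\vs|)^2\}$. By \eqref{ang}, the inner integral and its derivatives are bounded by
$C_KE^\mu(1+|\vs|)^3$. This gives the bound on $\partial_a^2I$. By Lemma \ref{cv}, it also allows us to replace
$f_t$ by $M$.

\vip

Under $(HS)$, the angles in $G$ have vanishing measure as $|v|\to\infty$, whence $E^{-\mu}I\to-k$. Under $(HP)$, we
take $w$ as integration variable and replace $Z$ in \eqref{ener} by $\vs\cdot\Gamma(v,\varphi)$. By dominated
convergence and rotation invariance, for any unit vector $u$,
$$
\lim_{|v|\to\infty}E^{-\mu}I=2^{\mu-\nu}\kappa\intrd\int_0^\infty
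\big\la\un_Ge^{-aw^2/2+aw\,\vs\cdot\Gamma(u,\varphi)}-1\big\ra\frac{\dd w}{w^{1+\nu}}M(\vs)\dd\vs .
$$
As $K\to\infty$, this increases to
$$
2^{\mu-\nu}\kappa\int_0^\infty\big(e^{-a(1-a)w^2/2}-1\big)\frac{\dd w}{w^{1+\nu}}=-kg(a).
$$
So $E^{-\mu}I$ can be made arbitrarily close to $-kg$ at finitely many given points of $(0,1)$. Since $I$ is convex in
$a$ and $g$ is $C^1$, a fine enough grid gives \eqref{claim}.

\vip

{\it Step 2.} For $s\in[0,1]$ and $t=t_0+sL^{1-\mu}$, set $\bar E=Le(s)$, $a=a(s)$ and $D=2\eta Le^{C_1s}$, with $C_1$ to
be chosen. A dot stands for $\dd/\dd t$, so that $\dot{\bar E}=-\partial_a\cH(\bar E,a)$ and
$\dot D=C_1L^{\mu-1}D$. Let $A$ vanish at $t_0$ and solve $\dot A=a\dot{\bar E}+\cH(\bar E,a)+\dot D$. With
$x=E-\bar E$ and $\ell=D^2-x^2$, our test function is
$$
\psi_t(v)=e^{ax+A}\ell_+ .
$$
Where $\ell<0$, we have $\partial_t\psi_t=0$ and $\cA\psi_t\geq0$. Where $\ell>0$, we use that
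$\psi_t(v')\geq\un_Ge^{a(x+\Delta)+A}(\ell-2x\Delta-\Delta^2)$, which gives
$$
e^{-ax-A}\Big[\partial_t\psi_t+\intrd\cA\psi_t(v,\vs)f_t(\vs)\dd\vs\Big]
\geq\ell\,[\dot ax+\cH(\bar E,a)+I+\dot D]+2D\dot D+2x[\dot{\bar E}-\partial_aI]-\partial_a^2I .
$$
Suppose that $D\leq\bar E/2$, which holds for $\eta$ small once $C_1$ is fixed. Since $|x|\leq D$ and $\eta L\leq D$,
\eqref{claim} shows that for $t_0$ and $L$ large,
$$
|\dot ax|+|\cH(\bar E,a)+I|+|\dot{\bar E}-\partial_aI|+D^{-1}\partial_a^2I\leq C_2L^{\mu-1}D,
$$
where $C_2$ depends only on $B$ and on the path. With $C_1=C_2$, the right-hand side of the previous display is nonnegative. Hence
$t\mapsto\int\psi_tf_t$ is nondecreasing.

\vip

At $s=0$, we have $\psi_t\geq3\eta^2L^2e^{-\eta L}$ on $\{|x|\leq\eta L\}$. At $s=1$, we have $A\leq\cI L+D$, so that
$\psi_t\leq D^2e^{\cI L+2D}\un_{\{|x|\leq D\}}$ with $D=2e^{C_1}\eta L$. The conclusion follows.
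\end{proof}

\begin{proof}[Proof of Theorem \ref{mr2}]
{\it Step 1.} Fix $\zeta\in(0,1)$. Let $b'=0$ if $b=0$, and let $b'\in(0,b)$ otherwise. We write $\Psi=\Psi^{b'}$.
There are $t_*>0$ and $p>1$ such that
$$
\sup_{t\geq1}\intrd e^{p\Psi_{t_*}(E)}(f_t+M)\dd v<\infty .
$$
Indeed, by Lemma \ref{hj}-(iv), this follows from Theorem \ref{mr1}-(i) if $b>0$, and from \eqref{mom}, with $t_*$ small,
if $b=0$. For $T$ large, let $t_0=(1-\zeta)T$. By \eqref{exp} and H\"older's inequality, there is $\lambda>0$ such that
\begin{equation}\label{init}
\sup_{t\geq t_0}\intrd|h_t|\big[(1+|v|)^3+e^{\Psi_{t_*}(E)}\big]\dd v\leq Ce^{-\lambda T}.
\end{equation}

{\it Step 2.} For $j\geq0$ and $t\in[t_0,T]$, we introduce $\e_j=T^{-j/2}$,
$$
\phi^j_t(E)=\min\big\{(1-\e_j)E,\;\Psi_{t_*+\zeta(t-t_0)}(E)\big\}\quad\hbox{and}\quad
Y_j=\sup_{t\in[t_0,T]}\intrd|h_t|e^{\phi_t^j(E)}\dd v .
$$
We show by induction that for each $j$, $Y_j\leq e^{-\lambda T+o(T)}$ as $T\to\infty$. For $j=0$, this follows from
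\eqref{init}. For $j\geq1$, by Lemma \ref{hj}-(ii)-(iv), the family $\phi^j$ satisfies the assumptions of Lemma
\ref{up}, with $\e=\e_j$ and some $\eta$ independent of $T$. Moreover, for $E\leq E_{\e_j}$,
$$
\phi^j_t(E)-\phi^{j-1}_t(E)\leq\e_{j-1}E_{\e_j}=\frac{Kj^2}4\sqrt T\log^2T=o(T).
$$
Using \eqref{init}, we get $S\leq Ce^{-\lambda T}+e^{o(T)}Y_{j-1}\leq e^{-\lambda T+o(T)}$. Since $\e_j$ is a power of $T$,
Lemma \ref{up} applies for $T$ large and gives the claim.

\vip

We now fix $j\geq4\alpha$. Then $\e_jT^{2\alpha}\leq1$, so that
\begin{equation}\label{fin}
\forall\,x>0,\quad\forall\,E\leq xT^{2\alpha},\qquad\phi^j_T(E)\geq\Psi_{\zeta^2T}(E)-x .
\end{equation}

{\it Step 3.} Let $R<R_b$. By Lemma \ref{hj}-(iii), we can choose $b'$ and $\zeta$ so that
$R<\zeta^{2\alpha}R_{b'}$. Then $\Psi_{\zeta^2T}(E)=E$ for $|v|\leq RT^\alpha$, and \eqref{fin} yields
$$
\int_{|v|\leq RT^\alpha}\frac{|h_T|}M\dd v\leq(2\pi)^{3/2}e^{R^2/2}Y_j\leq e^{-\lambda T+o(T)} .
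$$
This is the first claim of (i). Next, let $x>0$ and $L=T^{2\alpha}$. Since $\phi^j_T$ is increasing, \eqref{fin} gives
$$
f_T(\{E\geq xL\})\leq M(\{E\geq xL\})+Y_j\exp\big(x-L\Psi^{b'}_{\zeta^2}(x)\big).
$$
The first term is $e^{-xL+o(L)}$, and $x\geq\Psi_1^b(x)$. Letting $T\to\infty$, and then $\zeta\to1$ and $b'\to b$, we obtain the upper bound in
(ii).

\vip

{\it Step 4.} We prove the lower bound in (ii). By monotonicity in $x$ and continuity of $\Psi^b_1$, we may assume that
$x\neq R_b^2/2$. If $x<R_b^2/2$, Step 3 shows that $f_t/M$ has an integral larger than $1$ on the shell
$\{0\leq E-xt^{2\alpha}\leq1\}$ for $t$ large. Thus $f_t(\{E\geq xt^{2\alpha}\})\geq c\exp(-xt^{2\alpha})$, as desired.

\vip

If $x>R_b^2/2$, then $b<1$. Take $x'>x$, and $b'\in(b,1)$ such that $x>R_{b'}^2/2$. Let $(e,a)$ be the path that Lemma
\ref{hj}-(v) associates with $b'$ and $x'$. Fix $\eta$ small, so that $C\eta<x'-x$ in Lemma \ref{ld}. Then fix $t_0\geq2$,
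large enough for this lemma and such that $b(t_0-1)<b'$. By \eqref{bt}, we can apply Lemma \ref{seed} at time $t_0-1$ with
arbitrarily large $z$ such that $f_{t_0-1}(\bB(z,1))\geq e^{-b'|z|^2/2}$. This gives
$$
\liminf_{L\to\infty}\frac1L\log f_{t_0}(\{|E-Le(0)|\leq\eta L\})\geq-b'e(0).
$$
Lemma \ref{ld} with $L=(t-t_0)^{2\alpha}$ now implies that
$$
\liminf_{t\to\infty}t^{-2\alpha}\log f_t(\{E\geq xt^{2\alpha}\})\geq-b'e(0)-\cI-C\eta=-\Psi_1^{b'}(x')-C\eta .
$$
We let $\eta\to0$, and then $x'\to x$ and $b'\to b$. Point (ii) is proved.

\vip

{\it Step 5.} Finally, let $R>R_b$. Pick $x\in(R_b^2/2,R^2/2)$ and set $L=t^{2\alpha}$. Since $\Psi_1^b$ is increasing,
(ii) shows that $f_t(\{xL\leq E\leq R^2L/2\})=\exp(-L\Psi^b_1(x)+o(L))$. Hence
$$
\int_{|v|\leq Rt^\alpha}\frac{f_t}M\dd v\geq\exp\big(L[x-\Psi_1^b(x)]+o(L)\big).
$$
As $\Psi^b_1(x)<x$ and as the volume of the ball is polynomial in $t$, the second claim of (i) follows.
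\end{proof}

\end{document}
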